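\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Rist{Rist}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\gen{\langle}{\rangle}
\newcommand*\level[1]{\mathcal L_{#1}}
\newcommand*\Z{\mathbf Z}
\newcommand*\F{\mathbf F}
\newcommand*\PP{\mathcal P}
\usepackage[colorlinks]{hyperref}
\title{Subgroup induction property for spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
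\begin{document}
\maketitle

\begin{abstract}
The subgroup induction property gives tight control over the finitely generated subgroups of a group acting on a rooted tree. It was known to hold for the first Grigorchuk group and, by a theorem of Francoeur and Leemann, for the torsion GGS groups of prime degree.

We determine exactly which regular spinal groups have this property. This settles the case of GGS groups of every degree and of \v Suni\'c groups, and gives the weak form of the property for all torsion Grigorchuk groups $G_\omega$. Our method also shows that torsion multi-GGS groups are subgroup separable and that maximal subgroups of torsion \v Suni\'c groups have finite index. In the other direction, we show that regularity cannot be dropped, that the property does not rule out maximal subgroups of infinite index, and that a finitely generated branch $p$-group can have a proper dense finitely generated subgroup.
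\end{abstract}

\section{Introduction}
An element of a group acting on a rooted tree is usually studied through its sections, which in the classical examples are shorter than the element itself. For a subgroup this is harder, because one must first pass to a vertex stabiliser, and this lengthens the generators. Informally, a group has the \emph{subgroup induction property} if the procedure still succeeds: far enough down the tree, each section of a finitely generated subgroup is finite or is the whole group. There is also a \emph{weak} version, which does not require self-similarity (see Section~\ref{sec:rem} for the definitions).

Grigorchuk and Wilson~\cite{GW} established the property for the first Grigorchuk group, and Garrido~\cite{Gar} for the Gupta--Sidki $3$-group. Francoeur and Leemann~\cite{FL} then proved it for all torsion GGS groups of prime degree. They also showed that a finitely generated self-similar branch group $G$ with the property is torsion, just infinite and subgroup separable. If the intersection $\Phi_F(G)$ of its maximal subgroups of finite index is non-trivial, they proved that it has no maximal subgroup of infinite index. More consequences are found in~\cite{GLN,FGLN,DR}. The groups just named are the only examples listed in~\cite{FGLN}, and we know of no later ones.

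All these groups are \emph{spinal groups}~\cite{BS,BGS}: they are generated by a finite group of rooted automorphisms and a finite group of directed automorphisms. They are moreover \emph{regular}, which means that the rooted groups act regularly. Our main result characterises the property in this whole class, with no restriction on the finite groups involved or on the degrees of the tree. There is a visible obstruction, namely a subgroup generated by some rooted and some directed elements whose sections never become all finite or full. We call $G$ \emph{irreducible} if there is no such subgroup at any level. This can be read off from the defining data (Definition~\ref{def:irr}), by a finite computation if the data are periodic.

\begin{theoremA}\label{thm:A}
For a regular spinal group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is torsion and irreducible.
\item For every finitely generated $H\leq G$, there is a level on which each section of $H$ is finite or equal to the corresponding section of $G$.
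\item $G$ has the weak subgroup induction property and is not virtually abelian.
\end{enumerate}
If $G$ is self-replicating, these conditions hold if and only if $G$ has the subgroup induction property.
\end{theoremA}

For the classical families the criterion is very concrete. The case $s=1$ of the first statement below is the theorem of Francoeur and Leemann. GGS groups of arbitrary degree are treated in Corollary~\ref{cor:GGS}.

\begin{theoremA}\label{thm:B}
Let $p$ be a prime.
\begin{enumerate}[(1)]
\item A level-transitive GGS group of degree $p^s$, with defining vector $(e_1,\dots,e_{p^s-1})$, has the subgroup induction property if and only if $p$ divides $\sum_x e_x$ and, for all $i\geq1$, $p^{i+1}$ divides $e_x$ whenever $p^i$ divides $x$.
\item Every torsion Grigorchuk group $G_\omega$ has the weak subgroup induction property.
\item The \v Suni\'c group of a polynomial $f\in\F_p[t]$ of degree $d\geq2$ has the subgroup induction property if and only if the powers of the companion matrix of $f$ permute the hyperplanes of $\F_p^d$ transitively. This holds in particular if $f$ is primitive.
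\end{enumerate}
\end{theoremA}

So the second Grigorchuk group (degree $4$, vector $(1,0,1)$) has the property, as do infinitely many groups on each tree of prime degree. We obtain the following consequences, the last two of which also concern groups without the property.

\begin{theoremA}\label{thm:C}
\begin{enumerate}[(1)]
\item A regular spinal group satisfying the conditions of Theorem~\ref{thm:A} is just infinite and subgroup separable.
\item Every torsion multi-GGS group of odd prime degree is subgroup separable.
\item If $G$ is a torsion branch spinal group whose rooted groups all have the same prime order, then every maximal subgroup of $G$ has finite index. This applies to all torsion \v Suni\'c groups.
\end{enumerate}
\end{theoremA}

Part (1) covers the uncountably many torsion groups $G_\omega$. Part (3) extends results of Pervova~\cite{Per} and of Alexoudas, Klopsch and Thillaisundaram~\cite{AKT}. Its last assertion is recorded as a conjecture in~\cite{GP}; see also~\cite{FG}.

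One might hope to remove regularity from Theorem~\ref{thm:A}, to remove the hypothesis on $\Phi_F(G)$ from~\cite{FL}, or to extend Theorem~\ref{thm:C} to all spinal $p$-groups. None of this is possible.

\begin{theoremA}\label{thm:D}
\begin{enumerate}[(1)]
\item There is a torsion irreducible spinal group of degree $4$ without the weak subgroup induction property.
\item There is a finitely generated self-similar branch group that has the subgroup induction property and a maximal subgroup of infinite index.
\item There is a regular spinal branch $5$-group with a proper dense finitely generated subgroup. It is not subgroup separable, and it has a maximal subgroup of infinite index.
\end{enumerate}
\end{theoremA}

Maximal subgroups of infinite index were first found in branch groups by Bondarenko~\cite{Bon}, and in torsion branch groups by Garciarena and Petschick~\cite{GP}. We know of no earlier example that is a branch $p$-group. The group in (3) is in particular a finitely generated residually finite $p$-group with a non-normal maximal subgroup; see~\cite{GP} for Passman's question on such groups.

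The earlier proofs of the subgroup induction property estimate lengths of generators and rely on Pervova's work on maximal subgroups. We use neither. We describe a subgroup by a labelled graph, following Stallings~\cite{Sta} and Kapovich, Weidmann and Myasnikov~\cite{KWM}, and compute its sections in a covering, as is customary for self-similar groups~\cite{Nek}. This never increases the number of edges. The main point is that, in a torsion group, a graph for which this number never drops must be a tree of a very restricted shape.

\paragraph{Organisation}
Section~\ref{sec:rem} contains the definitions and some standard facts. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:SIP}, Theorem~\ref{thm:C} in Section~\ref{sec:cons} and Theorem~\ref{thm:D} in Section~\ref{sec:ex}.

\section{Reminders on spinal groups}\label{sec:rem}
\subsection{Definitions}
Let $T$ be the tree of finite words $x_0x_1\dots$ whose letter $x_n$ belongs to a finite set $X_n$, and let $\level n$ be its $n$th level. The \emph{section} $\varphi_v(g)$ of $g\in\Aut(T)$ at a vertex $v$ is defined by $g(vw)=g(v)\varphi_v(g)(w)$, so that $\varphi_v(gh)=\varphi_{hv}(g)\varphi_v(h)$. The section of a subgroup $H$ is $H|_v=\varphi_v(\Stab_H(v))$. We have $(H|_v)|_w=H|_{vw}$, and $\varphi_v(g)$ conjugates $H|_v$ to $(gHg^{-1})|_{gv}$.

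The rigid stabiliser $\Rist_G(\level n)$ is generated by the elements of $G$ supported below a single vertex of $\level n$. A level-transitive group $G$ is \emph{branch} if all these subgroups have finite index. In that case every non-trivial normal subgroup contains some $\Rist_G(\level n)'$, so a finitely generated torsion branch group is just infinite~\cite[Theorem 4 and its proof]{Gri00}. If all the $X_n$ are equal, $G$ is \emph{self-similar} if it contains the sections of its elements, and \emph{self-replicating} if moreover $G|_v=G$ for all $v$. The words \emph{closed} and \emph{dense} refer to the profinite topology, and $G$ is \emph{subgroup separable} if its finitely generated subgroups are closed.

\begin{definition}[\cite{GW,GLN,FL}]
A class of subgroups of a self-similar group $G$ is \emph{inductive} if it contains $\{1\}$ and $G$, is closed under passing to finite-index overgroups, and contains each finitely generated $H\leq\Stab_G(\level1)$ whose first-level sections it contains. The group $G$ has the \emph{subgroup induction property} if every inductive class contains all finitely generated subgroups.

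A group $G\leq\Aut(T)$ has the \emph{weak subgroup induction property} if for each finitely generated $H\leq G$ there is a set $Y$ of vertices, meeting every ray exactly once, such that $\varphi_v(\Stab_H(Y))$ is trivial or of finite index in $G|_v$ for all $v\in Y$.
\end{definition}

The condition on $H$ in the weak property is equivalent to:
\begin{equation}\label{eq:weak}
\text{on all deep levels, each $H|_v$ is finite or of finite index in $G|_v$.}
\end{equation}
Indeed, $Y$ is finite and both alternatives in~\eqref{eq:weak} pass to descendants. Conversely, fix a level as in~\eqref{eq:weak} and take for $Y$ a deeper level on which the finite sections act faithfully.

\begin{definition}[\cite{BS,BGS}]
For each $n\geq0$, let $X_n$ have at least two elements, one of which is called $o$, and let $A_n\leq\Sym(X_n)$ be transitive. Let $B$ be a finite group and let $\omega_{n,x}\colon B\to A_{n+1}$, for $x\in X_n\setminus\{o\}$, be homomorphisms such that
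\begin{enumerate}[(S1)]
\item for each $n$, the subgroups $\omega_{n,x}(B)$ generate $A_{n+1}$;
\item for each $b\neq1$, there are infinitely many pairs $(n,x)$ with $\omega_{n,x}(b)\neq1$.
\end{enumerate}
The \emph{rooted} elements $a\in A_n$ and the \emph{directed} elements $b\in B$ act on the words $x_nx_{n+1}\dots$ by
\[a(xw)=a(x)w,\qquad b(ow)=o\,b(w),\qquad b(xw)=x\,\omega_{n,x}(b)(w)\quad(x\neq o).\]
They generate a group $G_n$, and $G=G_0$ is called a \emph{spinal group}. It is \emph{regular} if each $A_n$ acts regularly. We then identify $X_n$ with $A_n$, acting by left multiplication, and $o$ with $1$.
\end{definition}

The conjugates of $B$ by $A_n$ show that $\varphi_x(\Stab_{G_n}(\level1))=G_{n+1}$ for all $x\in X_n$. Hence $G$ is level-transitive and $G|_v=G_n$ for $v\in\level n$. In the regular case, $\Stab_H(x)=\Stab_H(\level1)$ for all $H\leq G_n$ and $x\in X_n$.

\begin{definition}\label{def:irr}
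Given $n$ and subgroups $D_n\leq A_n$ and $C\leq B$, put
\begin{equation}\label{eq:D}
D_{k+1}=\gen{\omega_{k,x}(C)\mid x\in D_k\cdot o,\ x\neq o}\qquad(k\geq n).
\end{equation}
The spinal group is \emph{irreducible} if, for every such choice, either $D_k=\{1\}$ for some $k$, or $C=B$ and $D_k=A_k$ for some $k$.
\end{definition}

We call $\gen{D_n,C}$ a \emph{standard} subgroup. In the regular case, its first-level stabiliser is generated by the conjugates of $C$ by $D_n$. Its section at $x$ is therefore $\gen{D_{n+1},C}$ if $x\in D_n$, and is contained in $A_{n+1}$ otherwise.

\subsection{General facts}
\begin{lemma}\label{lem:basic}
Let $G$ be a spinal group.
\begin{enumerate}[(a)]
\item For $C\leq B$, all sufficiently deep sections of an element of $\gen{A_n,C}$ are rooted or belong to $C$. In particular $\gen{A_n,C}\cap B=C$.
\item If $B$ is abelian, there is a homomorphism $\pi\colon G_n\to B$ that is trivial on $A_n$ and is the identity on $B$.
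\item If $H\leq G_n$ has finite index and $x\in X_n$, then $[G_{n+1}:H|_x]\leq[G_n:H]$. In case of equality, $H$ is transitive on $X_n$ and contains every $g\in\Stab_{G_n}(x)$ with $\varphi_x(g)\in H|_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
An alternating word of length $m$ in $A_n\cup C$ has first-level sections given by words of length at most $\lceil m/2\rceil$ in $A_{n+1}\cup C$. This gives (a), since $B$ acts faithfully by (S2). Each directed letter passes to exactly one section. If a word represents $1$, its deep sections reduce to trivial letters, so for abelian $B$ the product of its directed letters is trivial. This gives (b). Finally, (c) follows from
\[[G_{n+1}:H|_x]\leq[\Stab_{G_n}(x):\Stab_H(x)]=[G_n:H]\,\abs{Hx}/\abs{X_n}.\qedhere\]
\end{proof}

We next recall the usual way of proving that a spinal group is torsion; compare~\cite{BGS,Vov,Pet}. Let $w$ be a word in $A_n\cup B$ with directed letters $b_1,\dots,b_m$. For a cycle $O$ of $w$ on $X_n$ and $x\in O$, the element $\varphi_x(w^{\abs O})$ is given by a word $w_O$. The letter $b_j$ contributes to $w_O$ its sections at the points of $y_jO$, once each, where $y_j\in A_n$ is the permutation induced by the part of $w$ to the right of $b_j$. The word $w$ has finite order if and only if all the $w_O$ do.

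If $G$ is not torsion, choose $n$ and a word $w_n$ of infinite order with $m$ minimal, and let $w_{k+1}=(w_k)_{O_k}$ be of infinite order for $k\geq n$. We call $(w_k)$ a \emph{minimal sequence}. By minimality, every $w_k$ contains all of $b_1,\dots,b_m$, so $o\in y_jO_k$ for all $j$. Moreover, every $w_k$ has at least $m$ non-trivial rooted letters. Otherwise it would lie in $B$, or two directed letters could be merged after a cyclic permutation.

For $G$ regular, $b\in B$ and $a\in A_k$ of order $q$, put
\[\sigma_k(a,b)=\omega_{k,a^{q-1}}(b)\cdots\omega_{k,a^2}(b)\,\omega_{k,a}(b).\]

\begin{lemma}\label{lem:torsion}
Let $G$ be a regular spinal group.
\begin{enumerate}[(a)]
\item If $b\in B$ and non-trivial elements $a_k\in A_k$ satisfy $a_{k+1}=\sigma_k(a_k,b)$ for all large $k$, then $G$ is not torsion.
\item Suppose that $\gen{\omega_{k,x}(B)\mid 1\neq x\in\gen a}$ is abelian for all $k$ and all $a\in A_k$. If $G$ is not torsion, there are $b\in B$ and non-trivial $a_k\in A_k$ such that $a_{k+1}$ is conjugate to $\sigma_k(a_k,b)$ in $A_{k+1}$ for all large $k$.
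\end{enumerate}
\end{lemma}
\begin{proof}
(a) The orbit of the vertex $1$ under $a_kb$ has length $q\geq2$, the order of $a_k$, and $\varphi_1((a_kb)^q)=a_{k+1}b$. So $a_kb$ has arbitrarily long orbits.

(b) Take a minimal sequence and put $b=b_1\cdots b_m$. Let $u_k\in A_k$ be the permutation induced by $w_k$, write $O_k=\gen{u_k}x$ and put $a_k=x^{-1}u_kx$. Since $y_j^{-1}\in O_k$, we have $y_jO_k=\gen{a_k}$ for all $j$. So the rooted letters of $w_{k+1}$ commute and have product $u_{k+1}=\sigma_k(a_k,b)$. As there is at least one such letter, $a_k\neq1$.
\end{proof}

\section{Subgroup induction property for regular spinal groups}\label{sec:SIP}
Throughout this section, $G$ is a regular spinal group.

\subsection{Diagrams}
\begin{definition}
A \emph{diagram} of level $n$ is a finite bipartite graph $\Gamma$, possibly with multiple edges, whose vertices are called $A$-vertices and $B$-vertices. Each $A$-vertex $\alpha$ carries a group $D_\alpha\leq A_n$, and each $B$-vertex $\beta$ a group $C_\beta\leq B$. Each edge $e$, with endpoints $\beta(e)$ and $\alpha(e)$, carries elements $a_e\in A_n$ and $b_e\in B$.

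A \emph{walk} is a sequence of moves of three kinds: crossing $e$ from $\beta(e)$ to $\alpha(e)$, with label $a_eb_e$; crossing it backwards, with the inverse label; or staying at a vertex, with label an element of its group. The label of a walk is the product of the labels of its moves, from right to left. A connected diagram \emph{represents} the group of labels of the closed walks at any vertex, and all conjugates of this group in $G_n$.
\end{definition}

Every finitely generated subgroup of $G_n$ is represented by a bouquet of circuits spelling its generators. A diagram with no edge represents a finite group. For $y\in B$, replacing $C_\beta$ by $y^{-1}C_\beta y$ and $b_e$ by $b_ey$ for all edges at $\beta$ does not change the subgroups represented. We call this \emph{relabelling} at $\beta$.

\begin{lemma}\label{lem:reduced}
A diagram representing $H$ with as few edges as possible is \emph{reduced}, in the sense that
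\begin{enumerate}[(R1)]
\item $D_\alpha a_e\neq D_\alpha a_f$ for distinct edges $e,f$ at an $A$-vertex $\alpha$;
\item every vertex of degree one carries a non-trivial group.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex violating (R2) can be deleted together with its edge. If (R1) fails, we may replace $a_f$ by $a_e$. If $\beta(e)=\beta(f)$, delete $f$ and adjoin $b_f^{-1}b_e$ to $C_{\beta(e)}$. Otherwise, relabel at $\beta(f)$ so that $b_f=b_e$. Then identify $f$ with $e$ and $\beta(f)$ with $\beta(e)$, giving the new vertex the group $\gen{C_{\beta(e)},C_{\beta(f)}}$. In both cases the labels of the closed walks at $\alpha$ are unchanged.
\end{proof}

The \emph{cover} $\widetilde\Gamma$ of $\Gamma$ has vertices $(\beta,x)$ and $(\alpha,D_\alpha x)$ and edges $(e,x)$, for $x\in A_n$. The edge $(e,x)$ goes from $(\beta(e),x)$ to $(\alpha(e),D_{\alpha(e)}a_ex)$ and has label $\varphi_x(b_e)$. The vertex $(\beta,x)$ carries the group $\varphi_x(C_\beta)$, and the other vertices carry the trivial group.

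A walk from $\beta$ to $\beta'$ with label $g$ lifts, for each $x$, to a walk from $(\beta,x)$ to $(\beta',gx)$ with label $\varphi_x(g)$. Up to moves with trivial label, every walk between such vertices of $\widetilde\Gamma$ is a lift, since we may insert elements of the groups $D_\alpha$. So if the closed walks at $\beta$ give $H$, those at $(\beta,x)$ give $H|_x$.

Call the vertices $(\beta,1)$ and the edges $(e,1)$ \emph{spinal}. The connected components that remain when they are deleted are the \emph{cells}. All labels in a cell lie in $A_{n+1}$. The \emph{derived diagram} $\Gamma'$, of level $n+1$, is obtained by contracting each cell $K$ to an $A$-vertex, as follows. Choose a base point in $K$ and let $D_K$ be the group of labels of closed walks in $K$ at that point. We identify $(\beta,1)$ with $\beta$ and $(e,1)$ with $e$, and keep $C_\beta$ and $b_e$. The new element $a'_e$ is the label of a walk, inside the cell that $(e,1)$ enters, from the endpoint of $(e,1)$ to the base point.

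Walks between spinal vertices of $\widetilde\Gamma$ correspond to walks between $B$-vertices of $\Gamma'$, with the same label and the same crossings of spinal edges. Thus every first-level section of $H$ is represented by a component of $\Gamma'$, while $\Gamma'$ has the same number of edges as $\Gamma$.

\begin{definition}
A sequence $(\Gamma_k)_{k\geq n}$ of connected reduced diagrams with at least one edge, $\Gamma_k$ being of level $k$, is \emph{persistent} if each $\Gamma_{k+1}$ is a component of $\Gamma_k'$ containing all its edges.
\end{definition}

The edges, the $B$-vertices and their degrees, and the data $C_\beta$ and $b_e$, are then independent of $k$. We call the $B$-vertices of degree one \emph{ends}, and the other $B$-vertices \emph{inner}. As a normalisation, we also require that $b_f=1$ for each edge $f$ at an end.

\begin{lemma}\label{lem:exist}
Let $\PP$ be a conjugation-invariant property of subgroups of the groups $G_n$. Suppose that finite subgroups have $\PP$, and that a subgroup has $\PP$ whenever all its first-level sections do. If some finitely generated subgroup fails to have $\PP$, there is a persistent sequence representing subgroups without $\PP$.
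\end{lemma}
\begin{proof}
Among the diagrams of all levels representing a subgroup without $\PP$, choose $\Gamma_n$ with the fewest edges, and relabel it at its ends. Some component of $\Gamma_n'$ represents a subgroup without $\PP$, and by minimality it contains all the edges. Call it $\Gamma_{n+1}$ and repeat. These diagrams are reduced by Lemma~\ref{lem:reduced}.
\end{proof}

\subsection{The shape of a persistent sequence}
Fix a persistent sequence $(\Gamma_k)_{k\geq n}$. A walk is \emph{balanced} if it crosses each edge equally often in the two directions.

\begin{lemma}\label{lem:walk}
A walk in $\Gamma_k$ between $B$-vertices with trivial label is closed and balanced.
\end{lemma}
\begin{proof}
Take a counterexample $\gamma$ with the fewest edge crossings, over all $k$. All its lifts have trivial label. If $\gamma$ is not closed, consider its lift at $1$, which joins two distinct spinal vertices. If $\gamma$ is closed, so are its lifts. Each crossing of $\gamma$ is spinal in exactly one lift, so some lift is unbalanced on a spinal edge; consider this lift, started at one of its spinal vertices.

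In both cases the chosen lift gives a counterexample in $\Gamma_{k+1}$. By minimality, all its crossings are spinal. So if $\gamma$ enters an $A$-vertex $\alpha$ through $e$ and leaves it through $f$, then $(e,1)$ and $(f,1)$ share an endpoint above $\alpha$. This means $D_\alpha a_e=D_\alpha a_f$, and $e=f$ by (R1). Hence $\gamma$ is closed and balanced after all.
\end{proof}

For the rest of this subsection, we assume that $G$ is torsion. The group $A_k$ acts on the graph $\widetilde\Gamma_k$ by right multiplication on the second coordinate, with quotient $\Gamma_k$. The action is free on the edges and on the vertices $(\beta,x)$. Let $\Delta_k$ be the component containing the spinal edges and let $S_k\leq A_k$ be its stabiliser. Then $\Delta_k/S_k=\Gamma_k$, and $(\beta,x)$ lies in $\Delta_k$ if and only if $x\in S_k$.

\begin{lemma}\label{lem:root}
Each $\Gamma_k$ is a tree. Exactly one of its $A$-vertices $\alpha$, the \emph{root}, carries a non-trivial group. The root has a single edge $e$, and $S_k=a_e^{-1}D_\alpha a_e$. The graph $\Delta_k$ consists of $\abs{S_k}$ copies of $\Gamma_k$ glued at their roots.
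\end{lemma}
\begin{proof}
The label of a circuit in $\Gamma_k$ would have finite order, and a power of the circuit would contradict Lemma~\ref{lem:walk}. So all the $\Gamma_k$ are trees. As $\Gamma_{k+1}$ arises from $\Delta_k$ by contracting the cells, no spinal edge lies on a circuit. Every edge is a translate of a spinal one, so $\Delta_k$ is a tree.

The finite group $S_k$ preserves the bipartition of this tree, so it fixes a vertex. We may take this vertex above an $A$-vertex $\alpha$, this being automatic if $S_k\neq\{1\}$. It is the only vertex of $\Delta_k$ above $\alpha$, so it is an endpoint of $(e,1)$ for every edge $e$ at $\alpha$. By (R1) there is only one such edge. Computing the stabiliser of the vertex gives $S_k=a_e^{-1}D_\alpha a_e$, which is non-trivial by (R2).

A non-trivial element fixing a second vertex of $\Delta_k$ would fix an edge. Hence the other $A$-vertices carry the trivial group, and $S_k$ acts freely outside its fixed vertex. Since $\Gamma_k$ is a tree, the last claim follows.
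\end{proof}

We call these copies of $\Gamma_k$ the \emph{sheets}, and their common vertex the \emph{centre}. A $B$-vertex $\beta$ \emph{lives} in the sheet containing $(\beta,1)$. By (R1), two $B$-vertices with a common neighbour live in different sheets. We picture $\Gamma_k$ with its root at the top. If it has a single edge, it represents a standard subgroup. Otherwise the neighbour of the root is inner.

\begin{lemma}\label{lem:shape}
Suppose that there are at least two edges, and let $k\geq n$.
\begin{enumerate}[(a)]
\item The inner vertices of $\Gamma_k$ have degree two and lie on one path descending from the root. The lower edge $e$ of the lowest one is the edge at the root of $\Gamma_{k+1}$.
\item Call the ends adjacent to $\alpha(e)$ the \emph{bottom ends} of $\Gamma_k$. For a bottom end $\ell$ with edge $f$, put $z_{k,\ell}=a_f^{-1}a_e$. These are distinct non-trivial elements of $S_k$, and the groups $\omega_{k,z_{k,\ell}}(C_\ell)$ generate $S_{k+1}$.
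\item If $1\neq x\in S_k$ and $(\beta,x)$ is not one of the pairs $(\ell,z_{k,\ell})$, then $\omega_{k,x}(C_\beta)=\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a lower edge $e$ of an inner vertex \emph{terminal} if there is no inner vertex below it. For such an edge, the cell entered by $(e,1)$ consists of the endpoint of $(e,1)$ and the vertices $(\ell,a_f^{-1}a_e)$, for the ends $\ell=\beta(f)$ below $e$. Indeed, none of these is spinal, by (R1). This cell has degree one in $\Gamma_{k+1}$, so it is the root by (R2). Hence there is only one terminal edge. Every lower edge of an inner vertex is terminal or lies above a terminal edge, and (a) follows.

By Lemma~\ref{lem:root}, $S_{k+1}$ is the group of labels of closed walks in this cell at the endpoint of $(e,1)$. Together with (R1), this gives (b). All other cells of $\Delta_k$ carry the trivial group, which gives (c).
\end{proof}

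Suppose that there is a single inner vertex $\beta$, with lower edge $e$ and upper edge $e^*$ in $\Gamma_k$. These edges exchange their roles in $\Gamma_{k+1}$. For an end $\ell$ with edge $f$, the element $z_{k+1,\ell}$ is the label of the path from the centre to the upper endpoint of $(f,1)$. This path goes through $(\beta,z_{k,\ell}^{-1})$, and so
\begin{equation}\label{eq:z}
z_{k+1,\ell}=\omega_{k,z_{k,\ell}^{-1}}(b_eb_{e^*}^{-1}).
\end{equation}

\begin{lemma}\label{lem:full}
Suppose that there are at least two edges, that $S_k=A_k$ for all $k\geq n$, and that the groups $C_\ell$ of the ends generate $B$. Then there are exactly one inner vertex and at least two ends, and $B$ is the direct product of the $C_\ell$. Moreover, there is $c=\prod_\ell c_\ell\in B$, with $c_\ell\in C_\ell$, such that for each $k\geq n$ some permutation $\ell\mapsto\ell'$ of the ends satisfies
\[z_{k,\ell'}=z_{k,\ell}^{-1}\qquad\text{and}\qquad z_{k+1,\ell}^{\pm1}=\omega_{k,z_{k,\ell'}}(c)=\omega_{k,z_{k,\ell'}}(c_{\ell'}).\]
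\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shape}(c), the map $\omega_{k,x}$ is trivial unless $x=z_{k,\ell}$ for a bottom end $\ell$. By (R2) and (S2), each end is a bottom end for infinitely many $k$.

We first show that if there are two or more inner vertices, then there is only one end. Let $\beta$ be the second lowest inner vertex of $\Gamma_k$. The $B$-vertices immediately below $\beta$ do not live in the same sheet as $\beta$, and at most one bottom end does. So there is at most one spinal vertex below $(\beta,1)$, and it is a bottom end. The root of $\Gamma_{k+1}$ lies in another sheet. Hence $\beta$ is the lowest inner vertex of $\Gamma_{k+1}$, and $\Gamma_{k+1}$ has a single bottom end, which is also a bottom end of $\Gamma_k$. From level $n+1$ on, the bottom end is therefore always the same, so it is the only end.

We next show that there cannot be only one end $\ell$. In that case all the $\Gamma_k$ are paths. Write $z_k=z_{k,\ell}$. The degree in $\Gamma_{k+1}$ of the cell containing the centre is the number of sheets in which some vertex lives, so this number is at most two. Thus the $B$-vertices of $\Gamma_k$ live alternately in two sheets. Let $y\in A_k$ carry one of them to the other. The two copies of a $B$-vertex $\beta$ in these sheets are $(\beta,1)$ and $(\beta,y^{\pm1})$. It follows that $a_f^{-1}a_e=y^{\pm1}$ for any two edges $e,f$ meeting at an $A$-vertex of $\Gamma_k$. One of these elements is $z_k$, so all of them are $z_k^{\pm1}$.

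Now fix an inner vertex $\beta$, with edges $e$ and $f$, and put $c=b_eb_f^{-1}$. The union of the two sheets is a path on which the copies of $B$-vertices are alternately spinal and non-spinal. The non-spinal copy $(\beta,z_k^{\pm1})$ lies between two spinal vertices. The previous paragraph, applied to the $A$-vertex of $\Gamma_{k+1}$ between them, gives $\omega_{k,z_k^{\pm1}}(c)=z_{k+1}^{\pm1}$. Since $\omega_{k,x}$ is trivial for $x\neq z_k$, we obtain
\[\sigma_k(z_k,c)=\sigma_k(z_k^{-1},c)=\omega_{k,z_k}(c)=z_{k+1}^{\pm1}\]
for all $k$. By Lemma~\ref{lem:torsion}(a), $G$ is not torsion, a contradiction.

So there are one inner vertex and at least two ends, all of them bottom ends. Each $\omega_{k,x}$ is non-trivial on at most one $C_\ell$, so by (S2) the $C_\ell$ generate their direct product. Put $c=b_eb_{e^*}^{-1}$, computed in $\Gamma_n$. As $z_{k+1,\ell}\neq1$, equation~\eqref{eq:z} shows that $z_{k,\ell}^{-1}=z_{k,\ell'}$ for some end $\ell'$, and it gives the stated formula.
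\end{proof}

\subsection{Proof of the characterisation}
Call $H\leq G_n$ \emph{tame} if, on some level, each of its sections is finite or equal to the corresponding $G_k$. The same then holds on all deeper levels, so tameness satisfies the hypotheses on $\PP$ in Lemma~\ref{lem:exist}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii). Suppose that a finitely generated subgroup of some $G_n$ is not tame, and take a persistent sequence representing such subgroups. Standard subgroups are tame by irreducibility, so there are at least two edges. Let $C$ be generated by the groups of the ends. By Lemma~\ref{lem:shape}, the non-trivial groups $S_k$ satisfy the recursion~\eqref{eq:D} for $C$. Hence $C=B$ and, after discarding finitely many terms, $S_k=A_k$ for all $k\geq n$.

Let $c$ be given by Lemma~\ref{lem:full}. By induction, the groups $D_k$ defined by~\eqref{eq:D} from $A_n$ and $\gen c$ contain all the $z_{k,\ell}$. Irreducibility now gives $B=\gen c$, so the direct factors $C_\ell$ have pairwise coprime orders. The order of $z_{k+1,\ell}$ divides $\abs{C_{\ell'}}$. Thus the non-trivial elements $z_{k+1,\ell}$ have pairwise coprime orders. They also form a set closed under inversion, so each of them is an involution. This is impossible, as there are at least two ends.

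(ii)$\Rightarrow$(iii). The weak property follows from~\eqref{eq:weak}. No $G_k$ is cyclic, being infinite and generated by elements of finite order. So the deep sections of a cyclic subgroup are finite, and $G$ is torsion. An infinite finitely generated torsion group is not virtually abelian.

(iii)$\Rightarrow$(i). If $g\in G$ had infinite order, then~\eqref{eq:weak} for $\gen g$ would make some $G_k$ virtually cyclic, and $G$ would be virtually abelian. So $G$ is torsion.

Now let $C$ and $(D_k)_{k\geq n}$ satisfy~\eqref{eq:D} with no $D_k$ trivial. The groups $L_k=\gen{D_k,C}$ have arbitrarily large orbits, so they are infinite. They are sections of one finitely generated subgroup of $G$, obtained by lifting generators of $L_n$ to the stabiliser of the vertex $1^n$. By~\eqref{eq:weak} and Lemma~\ref{lem:basic}(c), the index $[G_k:L_k]$ is eventually finite and constant. The equality case of that lemma gives $D_k=A_k$ for large $k$. For $x\neq1$ we then have $\varphi_x(B)\leq A_{k+1}\leq L_k|_x$, so it also gives $B\leq L_k$. Thus $C=B$ by Lemma~\ref{lem:basic}(a).

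Finally, let $G$ be self-replicating. The tame subgroups form an inductive class, so the subgroup induction property implies (ii). Conversely, an inductive class contains $G$ and all finite subgroups. Since $H$ and $\Stab_H(\level1)$ have the same first-level sections, induction on the level shows that it contains every finitely generated tame subgroup.
\end{proof}

\subsection{The classical families}
Let $m\geq2$ and let $e_1,\dots,e_{m-1}$ generate $\Z/m\Z$. The level-transitive \emph{GGS group} of degree $m$ with this defining vector is the self-replicating spinal group with $A_n=B=\Z/m\Z$, $o=0$ and $\omega_{n,x}(b)=e_xb$. For a subgroup $D$ of $\Z/m\Z$, put
\[\delta(D)=\gen{e_x\mid 0\neq x\in D},\qquad \Sigma(D)=\gen[\Big]{\sum_{0\neq x\in D}e_x}.\]

\begin{corollary}\label{cor:GGS}
This group has the subgroup induction property if and only if, starting from any subgroup of $\Z/m\Z$,
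\begin{enumerate}[(a)]
\item the iterates of $\Sigma$ reach $0$;
\item the iterates of $\delta$ reach $0$ or $\Z/m\Z$;
\item for each prime $p$ dividing $m$, the iterates of $D\mapsto p\delta(D)$ reach $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The recursion~\eqref{eq:D} is monotone in $C$ and $D_k$, so (b) and (c) together express irreducibility. By Lemma~\ref{lem:torsion}, the group is torsion if and only if every sequence $a_{k+1}=\sigma_k(a_k,b)$ reaches $0$. If $b$ generates $B$, this is (a). Otherwise it follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $E_i=p^i\Z/p^s\Z$ and let $0<i<s$. If $\delta(E_i)\geq E_{i-1}$ then (c) fails, and if $\delta(E_i)=E_i$ then (b) fails. So it is necessary that $\delta(E_i)\leq E_{i+1}$ for all these $i$. Conversely, this implies (b) and (c), and it reduces (a) to $\Sigma(E_0)\neq E_0$.

(2) and (3). Suppose that all the $A_n$ have order $p$ and that $B=\F_p^d$ with $d\geq2$. Irreducibility then means that every hyperplane of $B$ equals $\bigcap_x\ker\omega_{n,x}$ for infinitely many $n$. As each $b$ lies in a hyperplane, this implies that $G$ is torsion, by Lemma~\ref{lem:torsion}(b).

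The groups $G_\omega$ have $p=d=2$, and the sequence $\omega$ lists the kernels. They are torsion exactly when all three kernels occur infinitely often~\cite{Gri84}. A \v Suni\'c group~\cite{Sun} is self-replicating and has a single non-trivial map $\omega_{n,x}=\chi\circ\rho^n$ on each level, where $\chi$ is a linear form and $\rho$ is the (invertible) companion matrix. Its kernels run periodically through the orbit of $\ker\chi$ under $\rho$.
\end{proof}

In particular, torsion alone is not enough once the degree is not prime. In degree $9$, the vector $(1,-1,3,0,0,-3,0,0)$ defines a torsion group by Lemma~\ref{lem:torsion}(b), but it violates the condition of Theorem~\ref{thm:B}(1).

\section{Separability and maximal subgroups}\label{sec:cons}
\begin{proposition}\label{prop:JI}
A torsion irreducible regular spinal group $G$ is just infinite.
\end{proposition}
\begin{proof}
Let $P$ be a non-trivial normal subgroup. For $v\in\level k$, the group $P_k=P|_v$ is normal in $G_k$ and independent of $v$. We first show that some $P_k$ has finite index. Suppose not. Then the finitely generated subgroups of each $P_k$ are finite, since they are tame.

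Choose $k$ and $g\in P_k$ sending the vertex $1$ to some $z\neq1$, and put $u=\varphi_1(g)$. For every $b\in B$,
\begin{equation}\label{eq:comm}
\varphi_1(g^{-1}b^{-1}gb)=u^{-1}\omega_{k,z}(b)^{-1}u\,b\in P_{k+1}.
\end{equation}
Fix $b$ of prime order $p$ and put $t=u^{-1}\omega_{k,z}(b)u$. We claim that $b\in P_j$ for all large $j$. This is clear if $t=1$, so assume that $t\neq1$. Then $t$ has order $p$ and fixes no ray. Let $F=\gen{b,t}$ and $N=F\cap P_{k+1}$. As $F=N\gen b$, the group $N$ is finitely generated, hence finite. The orbit $F\xi=N\xi$ of the ray $\xi=11\dots$ has cardinality divisible by $p$, so $b$ fixes a second ray $h\xi\neq\xi$ with $h\in N$. By regularity, $b$ acts trivially near $h\xi$. So $h^{-1}b^{-1}hb\in P_{k+1}$ agrees with $b$ near $\xi$, which proves the claim.

By (S2), some $P_j$ therefore contains a non-trivial rooted element. Using it as $g$ in~\eqref{eq:comm}, we have $u=1$ and find $G_{j+1}=A_{j+1}P_{j+1}$, a contradiction.

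So some $P_k$ has finite index. Let $Q=\Stab_P(\level k)$, and let $R$ consist of the $g\in\Stab_G(\level k)$ with $\varphi_v(g)\in\varphi_v(Q)$ for all $v\in\level k$. Then $R$ has finite index in $G$, and $R=QK_v$ for each $v$, where $K_v=R\cap\ker\varphi_v$. An iterated commutator of all the $K_v$ lies in their intersection, which is trivial. Hence $R/Q$ is nilpotent. Being finitely generated and torsion, it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Following the proof of subgroup separability in~\cite{FL}, say that $H\leq G_n$ has $\PP$ if all normal subgroups of $H$ are finitely generated and closed in $G_n$. It is shown in~\cite[Section 3.3]{FL} that a subgroup of a finite direct product has this property as soon as all its projections do. So if the first-level sections of $H$ have $\PP$, then so does $\Stab_H(\level1)$, and so does its finite extension $H$. Finite subgroups have $\PP$ by residual finiteness, and the $G_n$ have $\PP$ by Proposition~\ref{prop:JI}. Hence all tame subgroups have $\PP$.

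(2) A \emph{multi-GGS group} of degree $p$ is a spinal group in which $A_n=A$ has order $p$ and $\omega_{n,x}$ does not depend on $n$. If it is torsion, Lemma~\ref{lem:torsion}(a) shows that each $b\neq1$ has $\omega_{n,x}(b)\neq1$ for at least two $x$. By Lemma~\ref{lem:shape}(c), a persistent sequence then has only one edge. By Lemma~\ref{lem:exist}, it suffices to prove $\PP$ for $L=\gen{A,C}$ with $\{1\}\neq C\leq B$.

The group $L$ is itself a torsion multi-GGS group. It is just infinite, and it has a finite-index subgroup $K$ such that, for every $j$, it contains each automorphism fixing $\level j$ whose sections on $\level j$ lie in $K$~\cite{AKT}. Every finite-index subgroup of $L$ contains some $\Stab_L(\level m)$~\cite{GU}. So we only have to show that $L$ is closed in $G$.

Let $g$ lie in the closure of $L$. Choose $j$ such that the sections of $g$ on $\level j$ lie in $A\cup B$, and $m$ such that $\Stab_L(\level m)\leq K$. The elements of $\Stab_G(\level{j+m})$ whose sections on $\level j$ lie in $\ker\pi$ form a subgroup $U$ of finite index. Write $g=hu$ with $h\in L$ and $u\in U$. For $v\in\level j$ we get $\pi(\varphi_v(g))=\pi(\varphi_v(h))\in C$, so $\varphi_v(g)\in A\cup C$. Hence $\varphi_v(u)\in\Stab_L(\level m)\leq K$. Thus $u\in L$ and $g\in L$.

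(3) Let $p$ be the order of the rooted groups. Then $B$ is abelian, and each $G_n$ is a just infinite branch $p$-group. Its finite quotients are nilpotent, so a subgroup is dense if and only if it maps onto the finite group $G_n/G_n'$. A maximal subgroup of infinite index is dense, and so it would contain a proper dense finitely generated subgroup.

In a just infinite branch group, the sections of a proper dense subgroup are proper and dense in the sections of the group~\cite[Lemma 3.1 and Theorem 3.2]{Fra}. So Lemma~\ref{lem:exist} gives a persistent sequence representing proper dense subgroups. Necessarily $S_k=A_k$. As $\Gamma_k$ is a tree, the group it represents is generated by conjugates of its vertex groups. Applying $\pi$, we see that the $C_\beta$ generate $B$.

With a single edge, $\Gamma_k$ would represent $G_k$. So there are at least two edges. The inner vertices carry the trivial group by Lemma~\ref{lem:shape}(c) and (S2), and Lemma~\ref{lem:full} applies. For any end $\ell$ and every $k$, it gives exactly one $x$ with $\omega_{k,x}(c_\ell)\neq1$. Then $\sigma_k(a,c_\ell)\neq1$ for all $a\neq1$, contradicting Lemma~\ref{lem:torsion}(a). Finally, torsion \v Suni\'c groups are branch~\cite{Sun}.
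\end{proof}

\section{Counterexamples}\label{sec:ex}
The three subsections prove the three parts of Theorem~\ref{thm:D}.

\subsection{A non-regular spinal group}
Let $X_n=\{0,1,2,3\}$ with $o=0$, and put $s=(0\,1)$ and $t=(0\,3)(1\,2)$. Let $B=\F_2^5$, with non-zero linear forms $\chi_0,\dots,\chi_{30}$. For $n\equiv i\pmod{31}$, define
\[
\bigl(\omega_{n,1}(b),\omega_{n,2}(b),\omega_{n,3}(b)\bigr)=
\begin{cases}
\bigl(1,\ t^{\chi_i(b)},\ s^{\chi_i(b)}\bigr)&\text{if }i\neq0,\\
\bigl((1\,3)^{\chi_0(b)},\ (0\,3)^{\chi_1(b)},\ t^{\chi_1(b)}\bigr)&\text{if }i=0.
\end{cases}
\]
Let $A_n=\Sym(X_n)$ if $n\equiv1$. Otherwise let $A_n=\gen{s,t}$, a dihedral group of order $8$ with centre $\gen{(0\,1)(2\,3)}$. This defines a spinal group $G$.

\emph{The group is irreducible.} At a level $n\not\equiv0$, the recursion~\eqref{eq:D} sends a subgroup preserving $\{0,3\}$ into $\gen s$, and sends $\gen s$ to $\{1\}$. If $C\leq\ker\chi_i$ with $i\neq0$, the sequence becomes trivial after a level $n\equiv i$. If $C\leq\ker\chi_0$, its term preserves $\{0,3\}$ after a level $n\equiv0$, and is trivial two steps later. If $C=B$, then after a level $n\equiv1$ its term is $A_{n+1}$, $\gen t$, $\gen s$ or $\{1\}$, and the last three become trivial.

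\emph{The group is torsion.} Otherwise take a minimal sequence $(w_k)$, with directed letters $b_1,\dots,b_m$. At least seven of the forms vanish on both $b_1$ and $b_1\cdots b_m$. Choose such a form $\chi_i$ with $2\leq i\leq29$, and a large $k\equiv i$.

If $\abs{O_k}\leq2$, each $b_j$ contributes at most one rooted letter to $w_{k+1}$, and that of $b_1$ is trivial. This gives fewer than $m$ non-trivial rooted letters, which is impossible. So $\abs{O_k}=4$, and each of $s$ and $t$ occurs an even number of times in $w_{k+1}$. The permutation induced by $w_{k+1}$ is therefore central in $A_{k+1}$, and all the sets $y_jO_{k+1}$ lie in $\{0,1\}$. Then $w_{k+2}$ has no non-trivial rooted letter, which is again impossible.

\emph{The weak property fails.} Let $C=\ker\chi_0$, fix $c\in B\setminus C$ and put $H_n=\gen{s,C,ctc}\leq G_n$. The elements $1$, $s$, $ctcs$ and $ctc$ send $0$ to $0$, $1$, $2$ and $3$. The corresponding Schreier generators give
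\[H_n|_0=\gen[\big]{C,\ \omega_{n,1}(c)\,\omega_{n,2}(C)\,\omega_{n,1}(c),\ c\,\omega_{n,3}(C)\,c}.\]
This is $H_{n+1}$ if $n\equiv0$, and $cH_{n+1}c$ otherwise. So all sections of $H_0$ on $\level n$ are conjugate to $H_n$, and $H_n$ is level-transitive, hence infinite.

If some $H_n$ had finite index, the indices would eventually be constant. For large $n\not\equiv0$ we have $\varphi_1(c)=1$, so Lemma~\ref{lem:basic}(c) would give $c\in H_n$. This contradicts $\pi(H_n)=C$. Thus~\eqref{eq:weak} fails for $H_0$.\qed

\subsection{A maximal subgroup of infinite index}
Let $A_n=A=\Alt(5)$ act regularly, and let $B=\gen b$ have order $2$. To each subgroup $Q\leq A$ of order $5$ assign an involution $t_Q\in A$, in such a way that the six $t_Q$ generate $A$. Put $\omega_{n,x}(b)=t_{\gen x}$ if $x$ has order $5$, and $\omega_{n,x}(b)=1$ otherwise.

The resulting self-replicating group $G$ is torsion by Lemma~\ref{lem:torsion}(b), as all the $\sigma_k$ are trivial. A proper subgroup $D_n$ of $A$ has at most one subgroup of order $5$, so $\abs{D_{n+1}}\leq2$ and $D_{n+2}=\{1\}$. Hence $G$ is irreducible, and it has the subgroup induction property.

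We claim that $G=G\wr A$. For each $z\neq1$ in $A$ there is a $5$-cycle $s$ such that $sz$ is a $3$-cycle. Indeed, up to conjugation in $\Sym(5)$, the element $z$ is $(1\,2)(3\,4)$, $(1\,3\,2)$ or $(1\,4\,5\,3\,2)$, and $s=(1\,2\,3\,4\,5)$ works. Then $s^{-1}bs$ lies in $K_z=\Stab_G(\level1)\cap\ker\varphi_z$ and has section $t_{\gen s}$ at $1$. Since $A$ is simple, the normal subgroup $\varphi_1(K_z)$ of $G$ contains $A$. An iterated commutator of all the $K_z$ is supported below the vertex $1$, and its section there contains the perfect group $A$. So $G$ contains $A\times\dots\times A$, and therefore also $(b,1,\dots,1)$. This proves the claim. In particular, $G$ is branch.

If all first-level sections of $H\leq G$ are conjugate into a subgroup $F$, then $H$ is conjugate into $F\wr A$. To see this, choose in each $H$-orbit on $\level1$ a point $x$, an element $k\in G$ with $k^{-1}H|_xk\leq F$, and elements $h_y\in H$ with $h_yx=y$. If $g\in\Stab_G(\level1)$ has sections $\varphi_y(g)=\varphi_x(h_y)k$, then $g^{-1}Hg\leq F\wr A$.

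Fix an involution $t\in A$, and let $E$ be the finite dihedral group $\gen{b,t}$. All involutions of $A$ are conjugate, so $\gen b$ is conjugate into $E\wr A$. The first-level sections of $E$ are $\gen b$ and subgroups of $A$. Hence there is $g\in G$ such that $E\leq\theta(E)$, where $\theta(F)=g\bigl((F\wr A)\wr A\bigr)g^{-1}$. The finite groups $\theta^j(E)$ form an increasing chain. Their union $M$ is locally finite, so it is a proper subgroup.

The group $\theta^j(E)$ is conjugate to $E\wr A\wr\dots\wr A$, with $2j$ copies of $A$. Since $EG'=G$, it maps onto $G/\Rist_G(\level{2j})'$. So $M$ is dense; it plays the role of the finitary group in~\cite{Bon}. As $G$ is finitely generated, $M$ lies in a maximal subgroup, which is dense and hence of infinite index.\qed

\subsection{A branch \texorpdfstring{$5$}{5}-group that is not subgroup separable}
We realise the configuration left open by Lemma~\ref{lem:full}, using additive notation. Let $A_n=A=\F_5^3$ act regularly. Let $I$ be a set with $124$ elements, let $B=\F_5^I$ with basis $(c_i)_{i\in I}$, and put $c=\sum_ic_i$. Given bijections $z_n\colon I\to A\setminus\{0\}$, define $i^*$ (which depends on $n$) by $z_n(i^*)=-z_n(i)$. For $b=\sum_ib_ic_i$, put
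\[\omega_{n,z_n(i)}(b)=(-1)^n\,b_i\,z_{n+1}(i^*).\]
Conditions (S1) and (S2) hold, so this defines a regular spinal group $G$.

\emph{The group is branch.} For $j\neq i^*$, conjugate $c_j\in G_n$ by a rooted element so that its two non-trivial sections lie at $-z_n(j)$ and $0$. Its commutator with $c_i$ is supported below $0$, with section $[c_i,\pm z_{n+1}(j^*)]$. These elements normally generate $G_{n+1}'$. Hence $G_n'\geq G_{n+1}'\times\dots\times G_{n+1}'$ for all $n$, and each $G_n'$ has finite index in $G_n$.

\emph{The $z_n$ can be chosen so that $G$ is torsion.} We claim that, given $z_n$, $a_n\neq0$ and $b$, we can choose $z_{n+1}$ and $z_{n+2}$ so that the sequence $a_{k+1}=\sigma_k(a_k,b)$ has $a_{n+2}=0$. Let $J_k$ be the set of $i$ with $z_k(i)\in\gen{a_k}$ and $b_i\neq0$. Then $\abs{J_n}\leq4$ and
\[a_{n+1}=\pm\sum_{i\in J_n}b_i\,z_{n+1}(i^*).\]
If $J_n$ is empty, then $a_{n+1}=0$. If $\abs{J_n}\geq3$, take all but one of the vectors $z_{n+1}(i^*)$ linearly independent, and choose the last one so that $a_{n+1}=0$. It is non-zero and differs from the others.

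If $\abs{J_n}\in\{1,2\}$, take these vectors linearly independent. The line $\gen{a_{n+1}}$ contains one of them only if $J_n=\{i\}$, and then $b_{i^*}=0$. Assign its remaining three or four non-zero points to unused indices that lie all inside, or all outside, the support of $b$. Then $\abs{J_{n+1}}\in\{0,3,4\}$, and the previous cases prove the claim.

Treating the finitely many pairs $(a_0,b)$ one after the other, we obtain $z_0,\dots,z_N$ such that $a_N=0$ for all of them. Adding terms, we may assume that $N$ is even and that $z_N=z_0$. Extend the sequence periodically. By Lemma~\ref{lem:torsion}(b), $G$ is torsion, and so it is a $5$-group. By periodicity, it is also self-similar on the tree of degree $125^N$.

\emph{There is a proper dense finitely generated subgroup.} Consider a diagram $\Gamma_n$ of the following form. An $A$-vertex with group $A$ is joined by an edge $e^*$ to a $B$-vertex $\beta$ with trivial group. This is joined by an edge $e$ to a second $A$-vertex with trivial group, which is joined by edges $f_i$ to ends with groups $\gen{c_i}$, for $i\in I$. We require that
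\[b_e-b_{e^*}=(-1)^nc,\qquad b_{f_i}=0,\qquad a_e-a_{f_i}=z_n(i).\]
Such a diagram is reduced, and its cover is a tree with two cells. The cell below the spinal copy of $\beta$ carries the group generated by the $\omega_{n,z_n(i)}(c_i)$, which is $A$. The other cell carries the trivial group. The computation of~\eqref{eq:z} applies, and it gives $\omega_{n,-z_n(i)}((-1)^nc)=z_{n+1}(i)$. So $\Gamma_n'$ has the same form at level $n+1$, with $e$ and $e^*$ exchanged, and we obtain a persistent sequence.

Let $H\leq G$ be represented by $\Gamma_0$. It is generated by conjugates of $A$ and of the $c_i$, so it is finitely generated and $HG'=G$. As $G$ is a $5$-group, $H$ is dense. If $H=G$, we could compose a walk between two distinct ends with a closed walk so as to make its label trivial. This contradicts Lemma~\ref{lem:walk}. Hence $H$ is proper, and any maximal subgroup containing it has infinite index.\qed

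\begin{remark}
It is asked in~\cite{FL,FGLN} whether the weak property implies the full one. In this generality it does not. Let $\Gamma$ be the Gupta--Sidki $3$-group, with vector $(1,-1)$, and let $\tau$ change the sign of every letter. Then $\tau$ inverts the rooted generator, commutes with the directed one and equals all its own sections. So $\gen{\Gamma,\tau}$ is a self-replicating branch group containing $\Gamma$ with index $2$, and it has the weak property by~\eqref{eq:weak}. Its first-level stabiliser lies in $\Gamma$, so none of the sections of that stabiliser is the whole group. Hence the whole group and its finite subgroups form an inductive class, which does not contain $\Gamma$. We do not know the answer when the first-level stabiliser is required to project onto the group.
\end{remark}

\end{document}
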